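\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ber}{Ber}

\begin{document}
\title[Optimal tail estimates along a Markov chain]{Optimal tail estimates for sums sampled along a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sums $\sum_{i\le n} f_i(X_i)$ along a Markov chain, given an upper bound on the centred functions $f_i$,
a bound on their variance, and the absolute spectral gap. For every $n$, an explicit two-state chain maximises the
expectation of a large class of convex functions of the sum. If the range is given instead of the variance, it
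maximises the expectation of every convex function. As a result we find the worst possible tail probability up to an
absolute constant factor, at each value taken by the two-state sum. Under a one-sided spectral gap we find the best
possible exponent. We deduce a Bennett inequality, and a Bernstein inequality in which both constants are optimal.
Reversibility is not required.
\end{abstract}

\maketitle

\section{Introduction}

When an expectation is estimated by averaging along a random walk, the length of the walk is dictated by the
available bound on the probability of a large error. Usually little is known besides the spectral gap of the walk and
the range and variance of the function. It is therefore natural to ask how large the error probability can really be,
given these data and the number of samples.

For independent samples the question has been answered at two levels of precision. Bennett \cite{bennett} and
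Hoeffding \cite{hoeffding63} found the best exponent. Bentkus \cite{bentkus}, using a method of Eaton \cite{eaton}
and Pinelis \cite{pinelis}, then bounded the probability itself by a constant times a binomial tail.

For Markov chains, bounds for a fixed number of samples begin with \cite{gillman} and \cite{dinwoodie}. The variance
was brought in by Lezaud \cite{lezaud}. Wagner \cite{wagner}, whose main theorem is our point of departure, sharpened
Lezaud's estimates and added a Bennett-type inequality. Later Bernstein inequalities are due to Paulin \cite{paulin} and to
Jiang, Sun and Fan \cite{jsf}, and, under a weaker notion of gap, to Huang and Li \cite{huangli} and Zhu \cite{zhu}.
When the variance is not used, the best exponent was found by Le\'on and Perron \cite{leonperron} (for extensions see
\cite{miasojedow}, \cite{fjs} and \cite{kachaiev}), and Rao and Regev \cite{raoregev} showed that a two-state chain
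has the largest integer moments.

Here we answer the question for Markov chains at both levels of precision. We replace the two exponents in
Theorem~1 of \cite{wagner} by the best possible one, and this also improves the inequalities of \cite{jsf}. Our main
results go beyond exponents: we compare the sum with its two-state counterpart for each $n$, and obtain tail bounds which
can be improved by at most a constant factor. To our knowledge these are new even in the setting of \cite{leonperron}.

The method is to cut the trajectory into blocks governed by signed measures. These measures have bounded Fourier
transforms, which turns out to be an adequate substitute for positivity.

\section{The results}

Let $X_0,X_1,\ldots$ be a Markov chain on a finite set, let $P(x,y)$ be the probability of a step from $x$ to $y$, and
let $s$ be a strictly positive stationary distribution. We use the inner product
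$\langle u,v\rangle=\sum_x s(x)\overline{u(x)}v(x)$, and write $\|\cdot\|$ for the associated norms of functions and
operators. A function also stands for the operator of multiplication by it. Let $\Pi(x,y)=s(y)$ be the projection on the
constants.

Put $\beta=\|P-\Pi\|$, and let $\alpha$ be the least non-negative number such that
$\langle u,Pu\rangle\le\alpha\|u\|^2$ for all real $u$ of mean $0$. Then $\alpha\le\beta$. For a reversible chain these
are the parameters of \cite{wagner}: the positive part of the second eigenvalue, and the second largest modulus of an
eigenvalue. The subscript in $\PP_q$ and $\E_q$ is the distribution of $X_0$, and
$$N_q=\|q/s\|=\Big(\sum_x q(x)^2/s(x)\Big)^{1/2}.$$

Fix $V>0$. We call a real function $f$ \emph{admissible} if
$$f\le1,\qquad \langle \one,f\rangle=0,\qquad \|f\|^2\le V.$$
Let $f_1,\ldots,f_n$ be admissible, and let $S_n=\sum_{i=1}^n f_i(X_i)$.

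We now describe the extremal example. Fix $0\le\lambda<1$ and set
$$p=\frac{V}{1+V},\qquad a=(1-\lambda)p,\qquad b=(1-\lambda)(1-p).$$
Let $\xi_0,\xi_1,\ldots$ be the stationary chain on $\{0,1\}$ which moves from $0$ to $1$ with probability $a$ and from
$1$ to $0$ with probability $b$. It is reversible, $\PP(\xi_i=1)=p$, and $\alpha=\beta=\lambda$. The function with
values $-V$ at $0$ and $1$ at $1$ is admissible, and its sum along this chain is
$$S_n^*=(1+V)K-nV,\qquad\text{where } K=\xi_1+\cdots+\xi_n .$$

\begin{thm}\label{comparison}
Suppose that $\beta\le\lambda$, and that either
\begin{itemize}
\item[(a)] $\varphi\in C^2(\mathbb R)$, and $\varphi''$ is non-negative, non-decreasing and convex; or
\item[(b)] $\varphi$ is any convex function, and $f_i\ge -V$ for all $i$.
\end{itemize}
Then
\begin{equation}\label{stat}
\E_s\varphi(S_n)\le\E\varphi(S_n^*).
\end{equation}
If $\varphi$ is also non-negative and non-decreasing, then for every $q$
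\begin{equation}\label{nonstat}
\E_q\varphi(S_n)\le N_q\,\E[\varphi(S_n^*)\mid \xi_0=1].
\end{equation}
\end{thm}

\begin{remark*}
Case (a) includes $x^2$, $(x-t)_+^3$ and $e^{rx}$ for $r\ge0$.

In case (b) the variance condition is automatic. It says, for instance, that the number of visits of a stationary
expander walk to a set of density $p$ is dominated by $K$ in the convex order. For independent trials such comparisons go
back to Hoeffding \cite{hoeffding56}. Theorem~2 of \cite{leonperron} is the special case
$P=\lambda\Id+(1-\lambda)\Pi$, and \cite{raoregev} treats integer powers of the number of visits.
\end{remark*}

We turn to tail probabilities. The values of $S_n^*$ are $x_k=(1+V)k-nV$, $0\le k\le n$. For $1\le k\le n$ let $T(k)$
be the supremum of $\PP_s(S_n\ge x_k)$ over all chains with $\beta\le\lambda$ and all admissible $f_1,\ldots,f_n$, and
let $G(k)=\PP(S_n^*\ge x_k)$. We will see that
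\begin{equation}\label{Gformula}
G(k)=\PP\big(\Bin(n-k,a)\ge\Bin(k-1,b)+\Ber(1-p)\big).
\end{equation}
Here and below, binomial and Bernoulli variables appearing in one formula are independent.

\begin{thm}\label{tails}
Let $1\le k\le n$, and define
$$\ell=\min\Big\{n,\frac1{1-\lambda}\Big\},\qquad
B(k)=\min\Big\{1,\ \max\Big\{1,\frac{\ell^2}{k^2}\Big\}\,G(k)\Big\}.$$
Then
\begin{equation}\label{twosided}
2^{-9}B(k)\le T(k)\le 6e^3B(k).
\end{equation}
If $G(k)\le e^{-3}G(1)$, then more precisely
\begin{equation}\label{sharp}
G(k)\le T(k)\le\frac{2e^3}{9}\,G(k).
\end{equation}
Finally, if $\beta\le\lambda$, then for every $q$
\begin{equation}\label{qtail}
\PP_q(S_n\ge x_k)\le\frac{2e^3}{9}\,N_q\,\PP\big(\Bin(n-k,a)\ge\Bin(k,b)\big).
\end{equation}
\end{thm}

Note that $2e^3/9<4.47$. The lower bounds come from reversible two-state chains with $f_1=\cdots=f_n$, and with
$|f_i|\le1$ when $V\le1$, so none of these extra assumptions would help.

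Next we give the exponential bound, for which $\alpha$ suffices. Let $\theta(r)$ be the largest eigenvalue of
$$\begin{pmatrix}1-a&a\\ b&1-b\end{pmatrix}\begin{pmatrix}e^{-rV}&0\\0&e^{r}\end{pmatrix},$$
and let $I(\gamma)=\sup_{r\ge0}\,(\gamma r-\log\theta(r))$. This transform is computed in \cite[(12)]{leonperron}. For
$0<\gamma<1$,
\begin{equation}\label{rate}
I(\gamma)=x\log\frac{1-(1-x)\zeta}{1-b}+(1-x)\log\frac{1-x\zeta}{1-a},
\end{equation}
where $x=\frac{\gamma+V}{1+V}$ and $\zeta=2/\big(1+\sqrt{1+4\lambda x(1-x)/(ab)}\,\big)$.

\begin{thm}\label{exponent}
Assume one of the following.
\begin{itemize}
\item[(i)] $\beta\le\lambda$. In this case put $A=N_q$.
\item[(ii)] $\alpha\le\lambda$ and $f_1=\cdots=f_n$. In this case put $A=1$ if $q=s$. For other $q$ put $A=2N_q$ if the
chain is reversible, and $A=8N_q$ if it is not.
\end{itemize}
Then $\E_qe^{rS_n}\le A\,\theta(r)^n$ for all $r\ge0$, and for all $\gamma>0$
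$$\PP_q\Big(\frac1nS_n\ge\gamma\Big)\le A\,e^{-nI(\gamma)}.$$
For no $\lambda$, $V$ and $0<\gamma<1$ can $I(\gamma)$ be replaced by a larger number.
\end{thm}

\begin{remark*}
Theorem~1 of \cite{wagner} requires reversibility and $|f|\le1$, and restricts the range of $r$. These conditions are
now removed. For $\lambda=0$ we recover Theorem~3 of \cite{hoeffding63}. Huang and Li \cite{huangli} pointed out a gap in
earlier arguments concerning $\alpha$ for non-reversible chains; we do not rely on those arguments.

Where Theorem~\ref{tails} applies, it gains a further factor of order $\sqrt n$. Indeed, fix $\lambda$, $V$ and
$0<\gamma<1$, and let $x_k=n\gamma+O(1)$. Then \eqref{Gformula} is a large deviation probability for $n$ independent
Bernoulli variables, and the usual exact asymptotics show that it has order $n^{-1/2}e^{-nI(\gamma)}$.
\end{remark*}

Two simpler bounds follow. The first is Bennett's inequality when $\lambda=0$.

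\begin{cor}\label{bennettcor}
For $y\ge0$ put $w=\frac12\big(1-\lambda+\sqrt{(1+\lambda)^2+4\lambda y}\,\big)$ and
$$h_\lambda(y)=(1+y)\log\frac{1+y}{w^2}-(1-\lambda)\Big(\frac{1+y}{w}-1\Big).$$
In the setting of Theorem~\ref{exponent}, for all $\gamma>0$,
$$\PP_q\Big(\frac1nS_n\ge\gamma\Big)\le A\exp\big(-nVh_\lambda(\gamma/V)\big).$$
\end{cor}

\begin{cor}\label{bernsteincor}
In the setting of Theorem~\ref{exponent}, for all $\gamma>0$,
$$\PP_q\Big(\frac1nS_n\ge\gamma\Big)\le A\exp\Big(-\frac{n\gamma^2}{2(\mu V+c\gamma)}\Big),$$
where
$$\mu=\frac{1+\lambda}{1-\lambda},\qquad c=\frac{1+4\lambda+\lambda^2}{3(1-\lambda^2)} .$$
For every $\lambda$ the constant $\mu$ cannot be decreased, and with this $\mu$ no smaller $c$ works for all $V$.
\end{cor}

\begin{remark*}
In case (i) both corollaries remain true if the conditions $\|f_i\|^2\le V$ are relaxed to
$\frac1n\sum_i\|f_i\|^2\le V$.

By \eqref{rate}, $I(Vy)/V\to h_\lambda(y)$ as $V\to0$, so $h_\lambda$ is optimal too. It is the rate function of a
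Poisson sum of geometric variables. The same distribution appears in \cite{raoregev}, with the mean of a non-negative
function in place of the variance.

The coefficient of $\gamma$ in the denominator is $\mu$ in \cite[Corollary~3]{wagner}, and $5/(1-\lambda)$ for
$\lambda>0$ in \cite{jsf}. Our $c$ is less than $\mu/2$, and tends to the classical $1/3$ as $\lambda\to0$.
\end{remark*}

Two questions are left open. We do not know whether Theorems~\ref{comparison} and~\ref{tails} hold for $q=s$ under
assumption (ii). (They do for reversible chains without negative eigenvalues, where $\alpha=\beta$.) Nor do we know
whether case (a) extends to $(x-t)_+^2$, as it does for independent variables \cite{bentkus}.

\section{Proofs of the results involving $\beta$}

We rescale by setting $g_i=(f_i+V)/(1+V)$ and $Z=\sum_{i=1}^ng_i(X_i)$. Admissibility is equivalent to
\begin{equation}\label{g}
g_i\le1,\qquad\langle\one,g_i\rangle=p,\qquad\|g_i\|^2\le p,
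\end{equation}
and the extra condition of case (b) is $g_i\ge0$. We have $S_n=(1+V)Z-nV$, and the conditions on $\varphi$ are invariant
under increasing affine substitutions. So we must compare $Z$ with $K$.

As in \cite{rozenmanvadhan} and \cite{raoregev}, we write
\begin{equation}\label{split}
P=(1-\lambda)\Pi+\lambda C,
\end{equation}
where $C=\Pi+(P-\Pi)/\lambda$, or $C=\Pi$ if $\lambda=0$. Both $C$ and its adjoint fix $\one$, and $\beta\le\lambda$ gives
$\|C\|\le1$. The entries of $C$ may be negative. The following lemma, which rests on the idea behind P\'olya's criterion
for characteristic functions, overcomes this difficulty.

\begin{lem}\label{polya}
Let $\nu$ be a finitely supported signed measure on $(-\infty,z]$, and suppose that
$|\int e^{\ii\omega x}\,d\nu(x)|\le M$ for all real $\omega$. If $\psi$ is non-negative, non-decreasing and convex, then
$|\int\psi\,d\nu|\le M\psi(z)$.
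\end{lem}

\begin{proof}
On the finite set consisting of $z$ and the support of $\nu$, linear interpolation represents $\psi$ as a non-negative
combination of the constant $1$ and functions $(x-t)_+$ with $t<z$. For the constant take $\omega=0$. For $(x-t)_+$ put
$d=z-t$. If $x\le z$, then
$$(x-t)_+=(d-|x-z|)_+=\int_{\mathbb R}e^{\ii\omega(x-z)}\,\frac{1-\cos d\omega}{\pi\omega^2}\,d\omega .$$
The last fraction is non-negative and has integral $d$. Integrating against $\nu$ gives the bound $Md$.
\end{proof}

Consider now a block of $m$ consecutive indices, say $1,\ldots,m$. Let $\tE$ denote summation over paths
$(v_1,\ldots,v_m)$ with the signed weights
$$s(v_1)C(v_1,v_2)\cdots C(v_{m-1},v_m),$$
and put $y_i=g_i(v_i)$. Since $C$ and its adjoint fix $\one$, the weights sum to $1$, and their marginal on any interval
of indices has the same form. In particular each $v_i$ has marginal $s$.

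\begin{lem}\label{block}
Suppose that $\varphi$ is as in case (a), or that $\varphi$ is convex and all $g_i$ take values in $\{0,1\}$. Then
$$\tE\varphi(y_1+\cdots+y_m)\le(1-p)\varphi(0)+p\varphi(m).$$
\end{lem}

\begin{proof}
For $i<j$ let $y_{ij}=\sum_{i<l<j}y_l$ and
$$\Delta_{ij}=\varphi(y_i+y_{ij}+y_j)-\varphi(y_i+y_{ij})-\varphi(y_{ij}+y_j)+\varphi(y_{ij}).$$
Telescoping first in $i$ and then in $j$ gives, for any real numbers $y_l$,
\begin{equation}\label{telescope}
\varphi(y_1+\cdots+y_m)-\varphi(0)=\sum_i\big(\varphi(y_i)-\varphi(0)\big)+\sum_{i<j}\Delta_{ij}.
\end{equation}

Let $\varphi$ be as in case (a). We claim that $\tE$ of each term on the right is at most $p$ times the value of that term
at $y_1=\cdots=y_m=1$. By \eqref{telescope} these values add up to $\varphi(m)-\varphi(0)$, so the claim suffices.

For the first sum, Taylor's formula, \eqref{g} and the monotonicity of $\varphi''\ge0$ give
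\begin{align*}
\tE\big(\varphi(y_i)-\varphi(0)\big)
&=p\varphi'(0)+\sum_xs(x)g_i(x)^2\int_0^1(1-\sigma)\varphi''(\sigma g_i(x))\,d\sigma\\
&\le p\varphi'(0)+p\int_0^1(1-\sigma)\varphi''(\sigma)\,d\sigma=p\big(\varphi(1)-\varphi(0)\big).
\end{align*}
For the second sum we use
$$\Delta_{ij}=\int_0^1\!\!\int_0^1y_iy_j\,\varphi''(\sigma y_i+y_{ij}+\tau y_j)\,d\sigma\,d\tau .$$
Fix $\sigma$ and $\tau$, and define $\nu$ by $\int\psi\,d\nu=\tE[y_iy_j\psi(\sigma y_i+y_{ij}+\tau y_j)]$. This measure
is supported in $(-\infty,z]$, where $z=\sigma+(j-i-1)+\tau$. Its Fourier transform is
$$\big\langle g_i,\ e^{\ii\omega\sigma g_i}\,C\,e^{\ii\omega g_{i+1}}\,C\cdots
e^{\ii\omega g_{j-1}}\,C\,e^{\ii\omega\tau g_j}\,g_j\big\rangle .$$
All operators between the two vectors are contractions, so the modulus is at most $\|g_i\|\|g_j\|\le p$. By
Lemma~\ref{polya}, $\int\varphi''\,d\nu\le p\varphi''(z)$. Integration in $\sigma$ and $\tau$ proves the claim.

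Now let the $g_i$ take values in $\{0,1\}$. For affine $\varphi$ the lemma holds with equality. On $\{0,\ldots,m\}$ a
convex function is an affine function plus a non-negative combination of the functions $(x-t)_+$, $t=1,\ldots,m-1$, so we
may take $\varphi$ to be one of these. Then \eqref{telescope} reads
$$(y_1+\cdots+y_m-t)_+=\sum_{i<j}y_iy_j\,1_{\{y_{ij}=t-1\}} .$$
On the orthogonal sum of $m$ copies of our function space, let $W$ be the operator with blocks
$$W_{ij}=g_i\,C\,(1-g_{i+1})\,C\cdots(1-g_{j-1})\,C\,g_j\qquad(i<j),$$
and $W_{ij}=0$ for $i\ge j$. Summing over the positions of the $t-1$ ones between $i$ and $j$, we find
\begin{equation}\label{Wt}
\tE(y_1+\cdots+y_m-t)_+=\sum_{i<j}\langle g_i,(W^t)_{ij}\,g_j\rangle .
\end{equation}

The operator $W$ is a contraction. To see this, take $u=(u_1,\ldots,u_m)$, and define $w_m=0$ and
$w_{i-1}=C(g_iu_i+(1-g_i)w_i)$. Then $(Wu)_i=g_iw_i$. As $g_i$ is an orthogonal projection,
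$$\|w_{i-1}\|^2\le\|g_iu_i\|^2+\|w_i\|^2-\|g_iw_i\|^2 ,$$
and summing over $i$ gives $\sum_i\|g_iw_i\|^2\le\sum_i\|u_i\|^2$.

Finally, $(W^t)_{ij}$ vanishes unless $j-i\ge t$. So in \eqref{Wt} we may sum over all $i\le m-t$ and all $j>t$, and the
result is at most
$$\Big(\sum_{i\le m-t}\|g_i\|^2\Big)^{1/2}\Big(\sum_{j>t}\|g_j\|^2\Big)^{1/2}=p(m-t),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
Assume first that one of the two hypotheses of Lemma~\ref{block} holds. Let $L_i$ be the law of $\sum_{l=i}^ng_l(X_l)$
under $\PP_s$, and $L_i^*$ the law of $\sum_{l=i}^n\xi_l$, with $L_{n+1}=L_{n+1}^*=\delta_0$. Let $\nu_{ij}$ be the signed
law of $y_i+\cdots+y_j$ for the block $i,\ldots,j$, and let $\nu_{ij}^*=(1-p)\delta_0+p\delta_{j-i+1}$.

Substitute \eqref{split} in the probability of a path, and group the terms by the first step $j\to j+1$ at which $\Pi$ is
chosen. Since $\Pi(x,y)=s(y)$, the weight factorises at that step. The two-state chain satisfies \eqref{split} with
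$C=\Id$, so the same applies to it. We obtain
$$L_i=\sum_{j=i}^n\pi_{ij}\,\nu_{ij}*L_{j+1},\qquad L_i^*=\sum_{j=i}^n\pi_{ij}\,\nu_{ij}^**L_{j+1}^*,$$
where $\pi_{ij}=(1-\lambda)\lambda^{j-i}$ for $j<n$, and $\pi_{in}=\lambda^{n-i}$.

We prove $\int\varphi\,dL_i\le\int\varphi\,dL_i^*$, for all $\varphi$ in the class at hand, by downward induction on $i$.
The class is invariant under translations, and therefore
$$\int\varphi\,d(\nu_{ij}*L_{j+1})\le\int\varphi\,d(\nu_{ij}^**L_{j+1})\le\int\varphi\,d(\nu_{ij}^**L_{j+1}^*).$$
The first inequality uses Lemma~\ref{block} and the positivity of $L_{j+1}$. The second uses the induction hypothesis and
the positivity of $\nu_{ij}^*$. Summing over $j$ completes the induction, and $i=1$ gives \eqref{stat}.

To finish case (b), let $0\le g_i\le1$. Take independent uniform variables $U_i$ on $[0,1]$, independent of the chain. By
Jensen's inequality, replacing $g_i(X_i)$ with $1_{\{U_i\le g_i(X_i)\}}$ does not decrease $\E_s\varphi(Z)$. The values of
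$g_1,\ldots,g_n$ cut $[0,1]$ into finitely many intervals, and only the interval containing $U_i$ matters. The pairs
(state, interval) form a finite chain with matrix $P\otimes\Pi'$, where $\Pi'$ is the projection on constants, and
$\|P\otimes\Pi'-\Pi\otimes\Pi'\|=\beta$. So we are back in the $\{0,1\}$-valued case.

For \eqref{nonstat} we start the same expansion at time $0$. The law of $Z$ under $\PP_q$ is
$\sum_{j=0}^n\pi_{0j}\,\nu_j*L_{j+1}$, where $\nu_j$ is supported in $(-\infty,j]$ and has Fourier transform
$$\langle q/s,\ Ce^{\ii\omega g_1}\cdots Ce^{\ii\omega g_j}\one\rangle .$$
This has modulus at most $N_q$. Apply Lemma~\ref{polya} to the translates of $\varphi$, and then \eqref{stat} to
$L_{j+1}$. The result is
$$\E_q\varphi(Z)\le N_q\sum_{j=0}^n\pi_{0j}\int\varphi(j+x)\,dL_{j+1}^*(x)=N_q\,\E[\varphi(K)\mid\xi_0=1],$$
which is \eqref{nonstat}.
\end{proof}

To pass to tails we need log-concavity. The distribution of $K$ may have as many as three modes \cite{dekkingkong}, but
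its tail is better behaved. Put $G_1(k)=\PP(K\ge k\mid\xi_0=1)$.

\begin{lem}\label{logconcave}
Formula \eqref{Gformula} holds, and $G_1(k)=\PP(\Bin(n-k,a)\ge\Bin(k,b))$. The sequence $G$ is log-concave on
$\{1,\ldots,n\}$, and $G_1$ is log-concave on $\{0,\ldots,n\}$.
\end{lem}

\begin{proof}
We count runs, as is classical for this distribution (cf.\ \cite{gabriel}). Let $k\ge1$, and let $J$ be the number of runs
of zeros before the $k$-th one in $\xi_1,\xi_2,\ldots$. There is a run before the first one with probability $1-p$, or
with probability $b$ given $\xi_0=1$. Independently, each of the next $k-1$ gaps between ones contains a run with
probability $b$. The lengths of the runs are independent geometric variables with parameter $a$. Now $K\ge k$ exactly
when their total is at most $n-k$. This has the probability of at least $J$ successes in $n-k$ trials of probability $a$,
and both formulas follow.

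For $2\le k\le n-1$ put
$$F(j)=\PP\big(\Bin(n-k-1,a)-\Bin(k-2,b)-\Ber(1-p)\ge j\big).$$
Up to a shift this is the tail of a sum of independent Bernoulli variables, so $F$ is log-concave on $\mathbb Z$. Take
independent $U_1,U_2\sim\Ber(a)$ and $U_3,U_4\sim\Ber(b)$. Then
$$F(-U_1-U_2)\,F(U_3+U_4)\le F(U_3-U_1)\,F(U_4-U_2),$$
because the arguments on the right lie between those on the left and have the same sum. Taking expectations gives
$G(k-1)G(k+1)\le G(k)^2$. For $G_1$ and $1\le k\le n-1$ use the tail of $\Bin(n-k-1,a)-\Bin(k-1,b)$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails}]
Recall that $S_n\ge x_k$ means $Z\ge k$. The two-state chain shows that $T(k)\ge G(k)$.

We prove \eqref{sharp} by the argument of \cite{pinelis} and \cite{bentkus}. Suppose that $G(k)\le e^{-3}G(1)$, so that
$k\ge2$, and put $\kappa=\log(G(k-1)/G(k))$. By Lemma~\ref{logconcave}, $G(j)\le G(k)e^{-\kappa(j-k)}$ for all integers
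$j\ge1$. The case $j=1$ gives $\kappa(k-1)\ge3$, so $t=k-3/\kappa$ is at least $1$. For real $y>t$ we thus have
$\PP(K\ge y)\le G(k)e^{-\kappa(y-k)}$. By Markov's inequality and \eqref{stat},
\begin{align*}
\PP_s(Z\ge k)&\le\frac{\E(K-t)_+^3}{(k-t)^3}\\
&\le\frac{\kappa^3}{27}\,G(k)\int_t^\infty3(y-t)^2e^{-\kappa(y-k)}\,dy=\frac{2e^3}{9}\,G(k).
\end{align*}

For \eqref{qtail} put $\kappa=\log(G_1(k-1)/G_1(k))$, which is positive because $0<a,b<1$. This time
$G_1(j)\le G_1(k)e^{-\kappa(j-k)}$ holds for $j\ge0$, and hence for all integers $j$, since $G_1(0)=1$. So the same
computation, with \eqref{nonstat} in place of \eqref{stat}, works whatever the value of $t$.

Next comes the upper bound in \eqref{twosided}. We may assume that $G(k)>e^{-3}G(1)$. Put $m=np/\ell=\max\{p,na\}$. From
$G(1)=1-(1-p)(1-a)^{n-1}$ and $a\le p$ we get
\begin{equation}\label{Gone}
\tfrac12\min\{1,m\}\le1-e^{-m}\le G(1)\le2m .
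\end{equation}
If $m\ge1$, then $T(k)\le1\le2e^3G(k)$. If $m<1$, then
$$\E K^2\le n^2p^2+p\sum_{i,j=1}^n\lambda^{|i-j|}\le m^2\ell^2+2np\ell\le3m\ell^2\le6e^3\ell^2G(k),$$
and \eqref{stat} with $\varphi(x)=x^2$ gives $T(k)\le6e^3(\ell/k)^2G(k)$. Together with $T(k)\le1$ this proves the bound.

It remains to prove the lower bound in \eqref{twosided}. If $k\ge\ell/8$, then $G(k)\ge B(k)/64$. If $k<\ell/8$ and
$p>1/2$, then $G(k)\ge p\lambda^{k-1}\ge1/4$. So let $k<\ell/8$ and $p\le1/2$, and put
$$\eta=\frac{4k}{\ell}<\frac12,\qquad p'=\min\Big\{\frac{\ell}{4n},\frac{p}{2\eta^2}\Big\}.$$
Let $\xi'$ be the two-state chain with parameters $p'$ and $\lambda$, and let $K'=\xi_1'+\cdots+\xi_n'$. The function
$g(x)=p+\eta(x-p')$ on $\{0,1\}$ satisfies \eqref{g}, as its variance is at most $\eta^2p'\le p(1-p)$. Its sum is
$Z=np+\eta(K'-np')$, which is at least $k$ whenever $K'\ge\ell/2$.

Let $j=\lceil\ell/2\rceil$ and $m'=np'/\ell\le1/4$. Since $n-j+1\ge n/2$, the computation in \eqref{Gone} shows that a one
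occurs among $\xi'_1,\ldots,\xi'_{n-j+1}$ with probability at least $1-e^{-m'/2}\ge m'/4$. The first such one is followed
by $j-1$ more with probability at least $\lambda^{j-1}\ge1-(j-1)(1-\lambda)\ge1/2$. Hence, using $G(k)\le2m$,
$$T(k)\ge\frac{m'}{8}=\frac18\min\Big\{\frac14,\frac{m\ell^2}{32k^2}\Big\}\ge2^{-9}B(k),$$
and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exponent}, case (i)]
Following \cite{leonperron}, let $Q=\lambda\Id+(1-\lambda)\Pi$. We claim that for admissible $f$ and $D=e^{rf/2}$,
\begin{equation}\label{norm}
\|DQD\|\le\theta(r).
\end{equation}
Indeed, $DQD$ is self-adjoint with positive entries, so by the Perron--Frobenius theorem its norm is the limit of
$\langle D\one,(DQD)^{n-1}D\one\rangle^{1/n}$. This inner product is $\E_se^{rS_n}$ for the chain with matrix $Q$. By
Theorem~\ref{comparison} it is at most $\E e^{rS_n^*}$, whose $n$-th root tends to $\theta(r)$.

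The next step is known (see \cite{miasojedow} and \cite{fjs}; we use the form in \cite{kachaiev}). We have
$P=Q^{1/2}CQ^{1/2}$ and $Q^{1/2}\one=\one$, so
\begin{equation}\label{product}
\E_qe^{rS_n}=\langle q/s,\ Pe^{rf_1}\cdots Pe^{rf_n}\one\rangle\le N_q\prod_{i=1}^n\|Q^{1/2}e^{rf_i}Q^{1/2}\| .
\end{equation}
Since $\|Q^{1/2}D^2Q^{1/2}\|=\|DQD\|$, each factor is at most $\theta(r)$. The tail bound follows by Markov's inequality.

By the large deviation principle for finite chains \cite[Theorem~3.1.2]{dz} and the continuity of \eqref{rate},
$\frac1n\log\PP(S_n^*\ge n\gamma)\to-I(\gamma)$ for $0<\gamma<1$. This proves optimality, in case (ii) as well.
\end{proof}

The corollaries only require estimates of $\theta$, so their proofs cover both cases of Theorem~\ref{exponent}.

\begin{proof}[Proof of Corollary~\ref{bennettcor}]
We show that for $r\ge0$ with $\lambda e^r<1$,
\begin{equation}\label{Psi}
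\log\theta(r)\le V\Psi(r),\qquad\text{where }\ \Psi(r)=\frac{(1-\lambda)(e^r-1)}{1-\lambda e^r}-r .
\end{equation}
Let $Y=(1+V)\xi_0-V$. The positive eigenvector $v$ for $\theta=\theta(r)$, viewed as a function of $\xi_0$, satisfies
$(\theta-\lambda e^{rY})v=(1-\lambda)\E[e^{rY}v]$. Hence $\theta>\lambda e^r$ and
$\E[(1-\lambda)e^{rY}/(\theta-\lambda e^{rY})]=1$; this is the scalar equation of \cite{miasojedow}. Put
$c_j=(1-\lambda)^2\lambda^{j-1}$. Expanding the fraction, we see that $\log\theta$ is the zero of the decreasing function
\begin{equation}\label{secular}
\Phi(L)=\sum_{j\ge1}c_j\big(\E e^{j(rY-L)}-1\big),\qquad e^L>\lambda e^r .
\end{equation}
Let $e_j=e^{jr}-1-jr$. Then $\sum_jjc_j=1$ and $\sum_jc_je_j=\Psi(r)$. Since $(e^x-1-x)/x^2$ is increasing, we also have
$\E e^{jrY}\le1+Ve_j$. For $L=V\Psi(r)\ge0$, the inequality $e^{jL}\ge1+jL$ now gives
$$\Phi(L)\le\sum_{j\ge1}jc_j\,e^{-jL}\Big(\frac{Ve_j}{j}-L\Big).$$
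The bracket is non-decreasing in $j$ and has mean $0$ under the weights $jc_j$, while $e^{-jL}$ is non-increasing. By
Chebyshev's sum inequality $\Phi(L)\le0$, which proves \eqref{Psi}.

Let $y=\gamma/V$ and choose $e^r=(1+y)/w^2$. From $w^2=(1-\lambda)w+\lambda(1+y)$ and $w\ge1$ we get $r\ge0$ and
$1-\lambda e^r=(1-\lambda)/w>0$. Substitution gives $\gamma r-V\Psi(r)=Vh_\lambda(y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bernsteincor}]
Note that $c=\frac\mu2-\frac1{6\mu}\ge\frac\mu3$. Let $0<r<1/c$, so that $r<3/\mu\le3$, and put
$$\varepsilon=\coth\frac r2-\frac2r=\sum_{j\ge1}\frac{4r}{r^2+4\pi^2j^2}.$$
The series shows that $\frac r6\big(1+\frac{r^2}{4\pi^2}\big)^{-1}\le\varepsilon\le\frac r6$. Hence $\varepsilon<\mu$ and
$\frac1\varepsilon\le\frac6r+\frac r3\le\frac6r+\frac1\mu$. Consequently
$$\frac1{\mu-\varepsilon}-\frac r2=\frac1\mu+\frac1{\mu^2(1/\varepsilon-1/\mu)}-\frac r2
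\ge\frac1\mu+\frac r{6\mu^2}-\frac r2=\frac{1-cr}{\mu}>0 .$$
Positivity of the left side means $\coth(r/2)>\mu$, that is, $\lambda e^r<1$. Since $\Psi(r)+r=2/(\coth(r/2)-\mu)$, the
left side equals $r^2/(2\Psi(r))$. We conclude that
$$\Psi(r)\le\frac{\mu r^2}{2(1-cr)} .$$
The required bound follows from \eqref{Psi} with $r=\gamma/(\mu V+c\gamma)$.

For optimality, expand the equation $\Phi(\log\theta)=0$ of \eqref{secular} around $r=0$. Using $\sum_jj^2c_j=\mu$,
$\sum_jj^3c_j=3\mu c$ and $\E Y^3=V(1-V)$, we find
$\log\theta(r)=\frac{\mu V}2\big(r^2+c(1-V)r^3\big)+O(r^4)$, and so
$$I(\gamma)=\frac{\gamma^2}{2\mu V}-\frac{c(1-V)\gamma^3}{2\mu^2V^2}+O(\gamma^4).$$
If the corollary holds with constants $\mu'$ and $c'$, then $I(\gamma)\ge\gamma^2/(2(\mu'V+c'\gamma))$ by the optimality
of $I$. Letting $\gamma\to0$ gives $\mu'\ge\mu$, and $c'\ge c(1-V)$ if $\mu'=\mu$. Now let $V\to0$.
\end{proof}

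For unequal variances, apply \eqref{norm} and \eqref{Psi} to each factor of \eqref{product}, with $\|f_i\|^2$ in place of
$V$. This gives $\E_qe^{rS_n}\le N_q\exp\big(\Psi(r)\sum_i\|f_i\|^2\big)$, and the same choices of $r$ prove the
extension stated after the corollaries.

\section{Proofs of the results involving $\alpha$}

If we only know that $\alpha\le\lambda$, then $C$ need not be a contraction. We use instead the numerical radius
$\rho(R)=\max_{\|u\|=1}|\langle u,Ru\rangle|$, where the maximum is over complex $u$. For every operator $R$ we have
$\|R\|\le2\rho(R)$, and Berger's power inequality $\rho(R^m)\le\rho(R)^m$ (see \cite{pearcy}).

\begin{proof}[Proof of Theorem~\ref{exponent}, case (ii)]
Let $f$ be the common value of the $f_i$, keep $Q$ and $D$ as in \eqref{norm}, and put $R=DPD$ and $\theta=\theta(r)$.
Splitting a real function $u$ into its mean and a part of mean $0$, we see that
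\begin{equation}\label{forms}
\langle u,Pu\rangle\le\langle u,Qu\rangle .
\end{equation}
The entries of $R$ are non-negative, so for complex $u$ we get from \eqref{forms} and \eqref{norm} that
$$|\langle u,Ru\rangle|\le\langle|u|,R|u|\rangle\le\langle|u|,DQD|u|\rangle\le\theta\|u\|^2 .$$
Thus $\rho(R)\le\theta$. Moreover $\|D\one\|^2=\|D\Pi D\|\le\theta$, because $Q-\Pi$ is positive semidefinite. The power
inequality yields
$$\E_se^{rS_n}=\langle D\one,R^{n-1}D\one\rangle\le\theta^n,$$
which settles the case $q=s$.

For general $q$ we have $\E_qe^{rS_n}=\langle u,Pv\rangle$, where $u=q/s$ and $v=DR^{n-1}D\one$ are non-negative. Write
$\|u\|_Q=\langle u,Qu\rangle^{1/2}$. This seminorm is positive on $u$ and $v$, and
$$\|u\|_Q\le N_q,\qquad\|v\|_Q\le\theta^{1/2}\|R^{n-1}D\one\|\le\theta\,\|R^{n-1}\| .$$
Let $u'=u/\|u\|_Q$ and $v'=v/\|v\|_Q$. By non-negativity and \eqref{forms},
$$\langle u',Pv'\rangle+\langle v',Pu'\rangle\le\langle u'+v',P(u'+v')\rangle\le\|u'+v'\|_Q^2\le4 .$$
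If the chain is reversible, the two terms on the left are equal and $\|R^{n-1}\|\le\theta^{n-1}$, so
$\langle u,Pv\rangle\le2N_q\theta^n$. Otherwise we drop the second term and use $\|R^{n-1}\|\le2\theta^{n-1}$, which
gives $8N_q\theta^n$. Markov's inequality again supplies the tail bound.
\end{proof}

\end{document}
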